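# The Exact Regret of Sampling a Wiener Process over a Channel with an Unknown Delay Distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sensor samples a Wiener process and sends the samples to a remote estimator over a channel whose delay distribution is unknown. Tang, Sun and Tassiulas proved that the mean squared error (MSE) regret after $k$ samples has order $\ln k$. They assumed that the sampling frequency is unconstrained, that the delay has a finite fourth moment, and that a lower bound on its mean is known. We remove all three assumptions and find the constant. We give a policy that needs no knowledge of the delay distribution and meets the frequency constraint in expectation in every frame. If the constraint binds, or if the fourth moment is finite, its regret is $(C+o(1))\ln k$ with an explicit $C$, and the policy is locally asymptotically minimax. In every remaining case with a finite second moment, the local minimax regret is superlogarithmic, and we determine its order. Under a $p$-th moment bound with $2\le p<4$, the minimax regret is $\Theta(k^{4/p-1})$.

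**Index Terms:** Remote estimation, age of information, online learning, minimax regret, heavy tails.

## I. Introduction

A controller that tracks a changing signal over a network always works with old samples. The sensor has to decide when a new sample is worth sending, given that transmissions take a random time and that their rate is limited.

The age of information [1] measures how old the receiver's latest sample is. To minimize it, the sensor should sometimes leave the channel idle [2]. When the signal has a model, one can minimize the estimation error itself. For a Wiener source and a known delay distribution, Sun, Polyanskiy and Uysal [3] showed that the optimal sampler waits until the channel is free and the error exceeds a threshold. Related results hold for Ornstein–Uhlenbeck sources [4] and unreliable channels [5].

When the delay distribution is unknown, the threshold has to be learned. Stochastic approximation has been used for this purpose in age minimization [6], [7], and more recently in general queueing models [8]. The closest work to ours is that of Tang, Sun and Tassiulas [9]. They give an $O(\ln k)$ regret bound for a Wiener source, and an $\Omega(\ln k)$ minimax lower bound. Their analysis has no frequency constraint, requires a finite fourth moment, and uses a step size that depends on a lower bound for the mean delay. Chen et al. [10] obtain an $O(\ln k)$ bound for Ornstein–Uhlenbeck sources. In [7] and [10] the frequency constraint is shown to hold in the long run, but regret is bounded only in its absence. To our knowledge, the optimal constant, the constrained regret and the regret under heavier tails were all open.

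This paper treats every frequency constraint and every nonzero delay with a finite second moment. That moment is needed for the expected error to be finite. Our contributions are as follows.

- We give a policy whose expected frame length meets the constraint in every frame, and whose average MSE converges almost surely to the optimum (Theorem 1).
- We bound its regret by an explicit functional of the delay quantiles (Theorem 2). When the constraint binds or the fourth moment is finite, we compute the limit of the regret divided by $\ln k$ (Theorem 3). Under a binding constraint, two moments suffice for logarithmic regret.
- We prove matching lower bounds near every delay distribution (Theorem 4 and Corollary 1). Unless the constraint binds, a finite fourth moment is necessary and sufficient for logarithmic local minimax regret.
- We determine the order of the minimax regret under a $p$-th moment bound, for every $p\ge2$ (Corollary 2).

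Several tools come from statistics. The exchangeability argument for the constraint is the one behind conformal risk control [11]. Trimming is a standard remedy for heavy tails [12], and it is used to adapt to unknown moments in [13]. Optimality of mean estimators near each distribution is studied in [14]. Our quantile functional has the form of Holmstedt's formula for the $(L^1,L^2)$ interpolation functional [15]. The lower bounds use the van Trees inequality [16], which gives logarithmic regret bounds in other learning problems, for example in [17].

## II. System Model and Problem Formulation

### A. System Model

We use the model of [3], [9]. Let $X_t$ be a standard Wiener process. Sample $k$ is taken at time $S_k$ and received at time $R_k=S_k+D_k$, when an acknowledgment reveals $D_k$ to the sensor. We set $S_0=S_1=R_0=0$. The delays are independent of $X$ and i.i.d. with law $P\in\mathcal P$, where $\mathcal P$ is the set of distributions on $[0,\infty)$ with
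$$0<M:=\mathbb E[D^2]<\infty .$$
Write $\overline D=\mathbb E[D]$.

As in [9], no sample is taken while the channel is busy. A *policy* chooses $S_{k+1}\ge R_k$ as a stopping time, using the path of $X$, the delays $D_1,\dots,D_k$, and possibly independent randomization. Frame $k$ is the interval $[S_k,S_{k+1})$. We put
$$L_k=S_{k+1}-S_k,\qquad A_k=X_{S_{k+1}}-X_{S_k},\qquad Y_k=(X_{R_k}-X_{S_k})^2 .$$

### B. MMSE Estimation

Let $i(t)$ be the index of the last sample received by time $t$. As in [3], [9], the receiver uses the estimate $\hat X_t=X_{S_{i(t)}}$.

### C. Problem Formulation

Let $f_{\max}\in(0,\infty]$ be the largest allowed sampling frequency, and put $\lambda=1/f_{\max}$. Let $\mathsf{mse}_{\rm opt}$ be the least long-run average MSE when $P$ is known, subject to $\liminf_k\mathbb E[S_k]/k\ge\lambda$. The regret of a policy $\pi$ is defined as in [9]:
$$\mathrm{Reg}_k(\pi,P)=\mathbb E\int_0^{S_{k+1}}(X_t-\hat X_t)^2dt-\mathsf{mse}_{\rm opt}\,\mathbb E[S_{k+1}].\tag{1}$$
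It is taken to be $+\infty$ if $\mathbb E[S_{k+1}]=\infty$.

A policy could lower (1) by violating the constraint at finite horizons. We therefore call $\pi$ *feasible* under $P$ if
$$\mathbb E[S_{k+1}]\ge k\lambda\quad\text{for every }k.\tag{2}$$
For $\mathcal C\subset\mathcal P$, the minimax regret is
$$\mathcal R_k(\mathcal C)=\inf_\pi\sup_{Q\in\mathcal C}\mathrm{Reg}_k(\pi,Q),$$
where $\pi$ ranges over the policies that are feasible under all $Q\in\mathcal C$. To measure the difficulty near one distribution, we use the neighborhoods
$$\mathcal N_\varepsilon(P)=\{Q: e^{-\varepsilon}P\le Q\le e^{\varepsilon}P\}.$$
These are the balls of the distance $\|\ln(dQ/dP)\|_\infty$. Capped at 1, this distance is a complete metric on $\mathcal P$.

## III. Problem Solution

### A. The Optimal Policy with Known $P$

Let $G$ be standard normal. For $b,d\ge0$ define
$$\ell(b,d)=\mathbb E\max\{b,dG^2\},\qquad \phi(b,d)=\mathbb E(dG^2-b)_+^2,\qquad w(b,d)=\Pr(dG^2\le b).\tag{3}$$
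Let $l_Q(b)$, $\Phi_Q(b)$ and $F_Q(b)$ be their respective averages over $d\sim Q$. Define $\beta_u(Q)$ as the unique root of $b^2=\Phi_Q(b)$, and put
$$\beta_c(Q)=\min\{b\ge0:l_Q(b)\ge\lambda\},\qquad \Lambda(Q)=l_Q(\beta_u(Q)).\tag{4}$$
We omit the distribution when it is the true one.

The *threshold rule with level $b$* is
$$S_{k+1}=\inf\{t\ge R_k:(X_t-X_{S_k})^2\ge b\}.\tag{5}$$
It gives $A_k^2=\max\{b,Y_k\}$ and $\mathbb E[L_k\mid D_k]=\ell(b,D_k)$.

By [3, Theorem 1], rule (5) is optimal when its level $\beta^\star$ solves
$$l(b)=\max\Big\{\lambda,\ \frac{\mathbb E\max\{b,DG^2\}^2}{2b}\Big\},$$
and then $\mathsf{mse}_{\rm opt}=\overline D+\mathbb E\max\{\beta^\star,DG^2\}^2/(6l(\beta^\star))$. Since $\mathbb E\max\{b,DG^2\}^2=\Phi(b)+2b\,l(b)-b^2$, this says
$$\beta^\star=\max\{\beta_u,\beta_c\},\qquad \mathsf{mse}_{\rm opt}=\overline D+\frac{\beta^\star}3-\nu^\star,\qquad \nu^\star=\frac{\beta^{\star2}-\Phi(\beta^\star)}{6\,l(\beta^\star)}\ge0.\tag{6}$$

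The number $\Lambda$ is the mean frame length of the unconstrained optimum. We call $P$ *slack* if $\Lambda>\lambda$, *critical* if $\Lambda=\lambda$, and *binding* if $\Lambda<\lambda$. Only binding distributions have $\nu^\star>0$, and for them $l(\beta^\star)=\lambda$. When $f_{\max}=\infty$, every $P$ is slack.

### B. Reformulation of the Regret

Define
$$r_n=\tfrac16\big(\mathbb E(A_n^2-\beta^\star)^2-\Phi(\beta^\star)\big),\qquad s_n=\nu^\star(\mathbb E[L_n]-\lambda).\tag{7}$$

**Lemma 1.** *For every policy with $\mathbb E[S_{k+1}]<\infty$,*
$$\mathrm{Reg}_k=\sum_{n=1}^k(r_n+s_n)-\overline D\,\mathbb E[L_k],\tag{8}$$
$$r_n\ge\tfrac16\,\mathbb E\big[(A_n^2-\beta^\star)^2;\,Y_n\le\beta^\star\big]\qquad(n\le k),\tag{9}$$
$$\widetilde{\mathrm{Reg}}_k:=\mathrm{Reg}_k-\sum_{n=1}^ks_n\ \ge\ \sum_{n<k}r_n-4\beta^{\star2}.\tag{10}$$

The proof is in Appendix B. By (9), every policy implicitly estimates $\beta^\star$ through $A_n^2$. Feasible policies satisfy $\mathrm{Reg}_k\ge\widetilde{\mathrm{Reg}}_k$. We set $\widetilde{\mathrm{Reg}}_k=+\infty$ when $\mathbb E[S_{k+1}]=\infty$.

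### C. An Online Algorithm $\pi_{\rm online}$

At time $R_k$ the sensor knows $D_1,\dots,D_k$. It forms three empirical distributions:

- $P_k$, from these delays;
- $P_k^-$, after replacing one largest delay by $0$;
- $P_k^\flat$, after replacing each $D_i$ by $\min\{D_i,\lambda k^{1/8}\}$.

It then performs three steps.

*1. Estimation.* Compute
$$u_k=\beta_u(P_k^-),\qquad c_k=\beta_c(P_k).\tag{11}$$

*2. Test for a binding constraint.* If $\lambda=0$, let $H_k$ be the empty event. Otherwise let
$$H_k=\Big\{\Lambda(P_k^\flat)\le\lambda\Big(1-\frac1{\ln(k+2)}\Big)\Big\}.\tag{12}$$

*3. Sampling.* Apply rule (5) with level
$$\beta_k=\begin{cases}c_k&\text{on }H_k,\\ \max\{u_k,c_k\}&\text{otherwise.}\end{cases}\tag{13}$$

We write $\pi_{\rm plain}$ for the variant that skips the test, so that $H_k$ is always empty. The test keeps a heavy-tailed estimate of $\beta_u$ from interfering when the constraint binds.

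The level $\beta_k$ depends on the current delay $D_k$, and it is a symmetric function of $D_1,\dots,D_k$. Exchangeability and $\beta_k\ge c_k$ therefore give
$$\mathbb E[L_k]=\mathbb E\,\ell(\beta_k,D_k)=\mathbb E\,l_{P_k}(\beta_k)\ge\lambda.\tag{14}$$
So the constraint holds without a virtual queue or a safety margin.

### D. Theoretical Analysis

**Theorem 1.** *For every $P\in\mathcal P$ and every $f_{\max}$, the policies $\pi_{\rm online}$ and $\pi_{\rm plain}$ are feasible and satisfy $\lim_{T\to\infty}\mathbb E[i(T)]/T\le f_{\max}$. Almost surely,*
$$\beta_k\to\beta^\star,\qquad \frac1{S_{k+1}}\int_0^{S_{k+1}}(X_t-\hat X_t)^2dt\to\mathsf{mse}_{\rm opt}.$$

The proof is in Appendix C.

Let $q(u)=\inf\{t\ge0:P(D>t)\le u\}$ be the upper quantile function of the delay. Define
$$\kappa_n(P)=\Big(\int_0^{1/n}q^2\,du\Big)^2+\frac1n\int_{1/n}^1q^4\,du,\qquad \Gamma_k(P)=\frac1M\sum_{n=1}^k\kappa_n(P).\tag{15}$$
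Lemma 4 shows that $\Gamma_k=o(k)$ always. It also shows that $\Gamma_k=O(\ln k)$ if $\mathbb E[D^4]<\infty$, and that $\Gamma_k/\ln k\to\infty$ otherwise.

**Theorem 2.** *There is an absolute constant $N$ such that, for all $P$, $f_{\max}$ and $k$, both policies satisfy*
$$\mathrm{Reg}_k\le N\,\Gamma_k(P)+NM\,\mathbf 1\{P\text{ slack}\}\sum_{n\le k}\Pr(H_n).\tag{16}$$
*The last term is zero for $\pi_{\rm plain}$. For $\pi_{\rm online}$ it is bounded in $k$ for every $P$. It is bounded uniformly on $\mathcal N_\varepsilon(P)$, for small $\varepsilon$, if $P$ is not critical or has a finite moment of some order $p>2$.*

The proof is in Appendix D.

The exact constants are
$$C_u(P)=\frac{F(\beta^\star)\operatorname{Var}\phi(\beta^\star,D)}{24\,l(\beta^\star)^2},\qquad C_c(P)=\frac{\operatorname{Var}\ell(\beta^\star,D)}{6\,F(\beta^\star)}.\tag{17}$$
The constant $C_c$ is always finite, and $C_u$ is finite exactly when $\mathbb E[D^4]<\infty$. Define $C$ and $C^+$ by the following table.

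| Type of $P$ | $C(P)$ | $C^+(P)$ |
|---|---|---|
| slack | $C_u$ | $C_u$ |
| binding | $C_c$ | $C_c$ |
| critical | $(C_u+C_c)/2$ | $\max\{C_u,C_c\}$ |

**Theorem 3.** *Suppose that $P$ is binding or that $\mathbb E[D^4]<\infty$; equivalently, $C^+(P)<\infty$. Then*
$$\lim_{k\to\infty}\frac{\mathrm{Reg}_k(\pi_{\rm online},P)}{\ln k}=C(P),\qquad \lim_{\varepsilon\downarrow0}\limsup_{k\to\infty}\sup_{Q\in\mathcal N_\varepsilon(P)}\frac{\mathrm{Reg}_k(\pi_{\rm online},Q)}{\ln k}\le C^+(P).$$

The proof is in Appendix E.

**Theorem 4.** *Let $P\in\mathcal P$ and $\varepsilon>0$. The infima below are over all policies.*

*(a) We have*
$$\liminf_{k\to\infty}\ \inf_\pi\sup_{Q\in\mathcal N_\varepsilon(P)}\frac{\widetilde{\mathrm{Reg}}_k(\pi,Q)}{\ln k}\ge C^+(P).$$

*(b) If $C^+(P)=\infty$, there is $c>0$ such that, for all large $k$,*
$$\inf_\pi\sup_{Q\in\mathcal N_\varepsilon(P)}\widetilde{\mathrm{Reg}}_k(\pi,Q)\ge c\,\Gamma_k(P).$$

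*(c) For every policy $\pi$, the noncritical $Q$ with $\limsup_k\widetilde{\mathrm{Reg}}_k(\pi,Q)/\ln k<C(Q)$ form a meagre subset of $\mathcal P$.*

The proof is in Appendix F. A policy designed for a single distribution can beat $C$ there, and part (c) shows that such distributions are exceptional. The two-point argument of [9] chooses a different alternative for each frame. We use one prior for all frames, so that the per-frame bounds can be added. No result of [9] is used in our proofs.

**Corollary 1 (local minimax regret).** *If $C^+(P)<\infty$, then*
$$\lim_{\varepsilon\downarrow0}\liminf_{k\to\infty}\frac{\mathcal R_k(\mathcal N_\varepsilon(P))}{\ln k}=\lim_{\varepsilon\downarrow0}\limsup_{k\to\infty}\frac{\mathcal R_k(\mathcal N_\varepsilon(P))}{\ln k}=C^+(P).$$
*Otherwise, $\mathcal R_k(\mathcal N_\varepsilon(P))=\Theta(\Gamma_k(P))$ for every $0<\varepsilon\le\ln2$.*

**Corollary 2 (moment classes).** *Let $p\ge2$, $D_{\rm lb}>0$ and $B>D_{\rm lb}^p$. Put $\mathcal P_p=\{P:\overline D\ge D_{\rm lb},\ \mathbb E[D^p]\le B\}$. For every $f_{\max}$,*
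$$\sup_{P\in\mathcal P_p}\mathrm{Reg}_k(\pi_{\rm online},P)=\begin{cases}O(k^{4/p-1}),&2\le p<4,\\ O(\ln k),&p\ge4.\end{cases}$$
*If $f_{\max}\ge1/D_{\rm lb}$, and in particular if $f_{\max}=\infty$, then $\mathcal R_k(\mathcal P_p)$ has exactly this order.*

Both corollaries are proved in Appendix G. The policy uses none of $p$, $B$ and $D_{\rm lb}$.

## IV. An Example

Let the delay be Pareto, with $P(D>t)=t^{-a}$ for $t\ge1$ and some $a>2$. Then $q(u)=u^{-1/a}$. Evaluating (15) and applying Corollary 1 gives the following local minimax regret.

| | $2<a<4$ | $a=4$ | $a>4$ |
|---|---|---|---|
| slack | $\Theta(k^{4/a-1})$ | $\Theta(\ln^2k)$ | $C_u\ln k$ |
| binding | $C_c\ln k$ | $C_c\ln k$ | $C_c\ln k$ |

The policy $\pi_{\rm online}$ attains every entry. A binding constraint makes learning easier under heavy tails, because $\ell(b,d)$ grows linearly in $d$ whereas $\phi(b,d)$ grows quadratically.

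## V. Conclusions

We determined the local minimax regret for every delay distribution in $\mathcal P$ and every frequency constraint. The result includes the exact constant whenever the regret is logarithmic. In the superlogarithmic case we found the order but not a constant.

Near a critical distribution with no finite moment of order above two, our uniform bound holds for $\pi_{\rm plain}$, whereas for $\pi_{\rm online}$ it is only pointwise. Both policies store all past delays, unlike the recursion of [9]. Whether constant memory suffices for the same guarantees is left open.

## Appendix A: Notation and Preliminary Lemmas

The letters $N$ and $c$ denote positive constants that may change from line to line.

**Lemma 2.**

*(a) We have $\partial_b\ell=w$ and $\partial_b(b^2-\phi)=2\ell$. The function $w\in[0,1]$ is concave and nondecreasing in $b$. The functions $\ell$ and $\phi$ are strictly increasing in $d$, and $\ell$ is 1-Lipschitz in each variable. Moreover,*
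$$\max\{b,d\}\le\ell(b,d)\le b+d,\qquad 3d^2-2bd\le\phi(b,d)\le3d^2 .$$

*(b) We have $\frac34M\le\beta_u^2\le3M$. Hence $\overline D\le2\beta_u/\sqrt3$ and $\lambda\le l(\beta^\star)\le3\beta^\star$.*

*(c) If $b>0$ and $Q$ has mean at most $6b$, then $F_Q(b)\ge1/9$.*

*(d) With $g=(\lambda-\Lambda)_+$, we have $\beta^\star-\beta_u\le9g$ and $\nu^\star\le3g$.*

*Proof.* Part (a) follows from (3), from $\mathbb E G^4=3$, and from the fact that $G^2$ has a decreasing density.

For (b), put $Y=DG^2$. Then $\beta_u=\|(Y-\beta_u)_+\|_2$, which lies between $\|Y\|_2-\beta_u$ and $\|Y\|_2=\sqrt{3M}$.

For (c), Markov's inequality gives $Q(D\le12b)\ge1/2$, and $\Pr(G^2\le1/12)>2/9$.

For (d), we have $g=\int_{\beta_u}^{\beta^\star}F(b)\,db\ge(\beta^\star-\beta_u)/9$ by (b) and (c). Also $6l(\beta^\star)\nu^\star=2\int_{\beta_u}^{\beta^\star}l(b)\,db$, so $\nu^\star\le(\beta^\star-\beta_u)/3$. ∎

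For a distribution $Q$ with finite second moment, possibly the point mass at $0$, put
$$x(Q)=\Phi_Q(\beta_u)-\beta_u^2,\qquad y(Q)=l_Q(\beta^\star)-l_P(\beta^\star),\qquad z(Q)=l_Q(\beta_u)-\Lambda .$$
Here $\beta_u$, $\beta^\star$ and $\Lambda$ belong to $P$.

**Lemma 3.**

*(a) We have $x(Q)=2\int_{\beta_u}^{\beta_u(Q)}l_Q(b)\,db$. Hence $|\beta_u(Q)^2-\beta_u^2|\le|x(Q)|$ and $|\beta_u(Q)-\beta_u|\le|x(Q)|/\beta_u$.*

*(b) We have $\beta_c(Q)-\beta^\star\le9|y(Q)|$. If $P$ is not slack, then also $\beta^\star-\beta_c(Q)\le18|y(Q)|$.*

*(c) For two such distributions $Q$ and $Q'$, we have $|l_Q(\beta_u(Q'))-\Lambda|\le|x(Q')|/\beta_u+|z(Q)|$.*

*Proof.* For (a), integrate $\partial_b(b^2-\Phi_Q)=2l_Q$ and use $l_Q(b)\ge b$. Part (c) follows because $l_Q$ is 1-Lipschitz.

For (b), suppose first that $Q$ has mean above $6\beta^\star$. By Lemma 2(b), $\beta_c(Q)=0$ and $y(Q)\ge3\beta^\star$, so both claims hold. Otherwise $F_Q(\beta^\star)\ge1/9$.

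If $\beta_c(Q)>\beta^\star$, then $l_Q(\beta_c(Q))=\lambda\le l_P(\beta^\star)$. Thus
$$-y(Q)\ge\int_{\beta^\star}^{\beta_c(Q)}F_Q\ge\frac{\beta_c(Q)-\beta^\star}9 .$$
If $\beta_c(Q)<\beta^\star$ and $P$ is not slack, then $l_Q(\beta_c(Q))\ge\lambda=l_P(\beta^\star)$. Since $F_Q$ is concave and nonnegative,
$$y(Q)\ge\int_{\beta_c(Q)}^{\beta^\star}F_Q\ge\frac{\beta^\star-\beta_c(Q)}{18}.\qquad∎$$

It follows that $\beta^\star$, $\Lambda$, $C_c$ and $C_u\in[0,\infty]$ are continuous on $\mathcal P$.

**Lemma 4.**

*(a) We have $M^2\le2n\kappa_n$ and $\kappa_n\to0$. If $\mathbb E[D^4]=\infty$, then $n\kappa_n\to\infty$.*

*(b) If $\mathbb E[D^p]\le B$ with $2\le p\le4$, then $\kappa_n\le2B^{4/p}n^{4/p-2}$.*

*(c) If $Q\in\mathcal N_{\ln2}(P)$, then $\Gamma_k(Q)\le16\,\Gamma_k(P)$.*

*Proof.* (a) The first claim follows from $M\le\int_0^{1/n}q^2+(\int_{1/n}^1q^4)^{1/2}$. For $u\ge1/n$ we have $q(u)^2/n\le uq(u)^2\le M$, so dominated convergence gives $\kappa_n\to0$. Finally, $n\kappa_n\ge\int_{1/n}^1q^4$.

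(b) Apply Hölder's inequality to the first term of $\kappa_n$. In the second term, use $q(u)\le(Bn)^{1/p}$ for $u\ge1/n$.

(c) Since $q_Q(u)\le q_P(u/2)$, we have $\kappa_n(Q)\le4\kappa_{2n}(P)$. Monotonicity of $q$ gives $\frac1{2n}\int_{1/2n}^{1/n}q^4\le(\int_0^{1/2n}q^2)^2$, so $\kappa_{2n}\le2\kappa_n$. Also $M(Q)\ge M(P)/2$. ∎

Now put
$$x_n=x(P_n^-),\qquad y_n=y(P_n),\qquad z_n=z(P_n),\qquad V_n=|x_n|/\beta_u+|y_n|+|z_n|.$$

**Lemma 5.** *The following hold for both policies, with $N$ absolute and $g=(\lambda-\Lambda)_+$.*

*(a) $\mathbb E x_n^2\le54\kappa_n$ and $\mathbb EV_n^2\le N\kappa_n/M$.*

*(b) $|\beta_n-\beta^\star|\le18V_n+\beta^\star\,\mathbf 1\{P\text{ slack}\}\,\mathbf 1_{H_n}$.*

*(c) $|l_{P_n}(u_n)-\Lambda|\le V_n$ and $0\le s_n\le3g\,\mathbb E(V_n-g)_+$.*

*(d) $r_n=\frac13\,\mathbb E\int_{\beta^\star}^{\beta_n}(b-\beta^\star)F_{P_n}(b)\,db$.*

*Proof.* (a) Write $D_i=q(U_i)$ with independent uniform $U_i$, and let $I$ be the index of the smallest $U_i$. Split $\xi_i=\phi(\beta_u,D_i)$ as $\xi_i'+\xi_i''$, where $\xi_i'=\xi_i\mathbf 1\{U_i<1/n\}$. Since $\phi(b,0)=0$,
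$$x_n=\Big(\frac1n\sum_i\xi_i''-\mathbb E\xi''\Big)-\frac{\xi_I''}n+\Big(\frac1n\sum_{i\ne I}\xi_i'-\mathbb E\xi'\Big).$$
Each of the first two terms has $L^2$ norm at most $(\mathbb E\xi''^2/n)^{1/2}$. For the second term this uses $\xi_I''^2\le\sum_i\xi_i''^2$.

For the third term, let $\Sigma=\sum_i\xi_i'$. Because $\xi_I'=\max_i\xi_i'$,
$$(\Sigma-\xi_I')^2\le\Sigma^2-\Sigma\,\xi_I'\le\Sigma^2-\sum_i\xi_i'^2=\sum_{i\ne j}\xi_i'\xi_j' .$$
The right side has mean at most $n^2(\mathbb E\xi')^2$. The third term is a difference of nonnegative quantities, so its $L^2$ norm is at most $\sqrt2\,\mathbb E\xi'$. Using $\xi_i\le3D_i^2$, we obtain
$$\|x_n\|_2\le6\Big(\frac1n\int_{1/n}^1q^4\Big)^{1/2}+3\sqrt2\int_0^{1/n}q^2\le\sqrt{54\kappa_n}.$$
Also $\mathbb Ey_n^2$ and $\mathbb Ez_n^2$ are at most $M/n\le2\kappa_n/M$. Lemma 2(b) completes the bound on $V_n$.

(b) Lemma 3 gives $\beta_n\le\max\{u_n,c_n\}\le\beta^\star+9V_n$. If $P$ is not slack, then $\beta_n\ge c_n\ge\beta^\star-18V_n$. If $P$ is slack, then $\beta_n\ge u_n\ge\beta^\star-V_n$ off $H_n$, and $\beta_n\ge0$ on $H_n$.

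(c) The first claim is Lemma 3(c). Since $l_{P_n}(c_n)=\max\{\lambda,l_{P_n}(0)\}$, we have $l_{P_n}(\beta_n)-\lambda\le(l_{P_n}(u_n)-\lambda)_+$. If $P$ is binding, this is at most $(V_n-g)_+$, and we apply (14) and Lemma 2(d). Otherwise $\nu^\star=0$.

(d) The function $b\mapsto\mathbb E(\max\{b,dG^2\}-\beta^\star)^2$ equals $\phi(\beta^\star,d)$ at $b=\beta^\star$, and its derivative is $2(b-\beta^\star)w(b,d)$. Conditioning on the delays gives
$$r_n=\tfrac13\,\mathbb E\int_{\beta^\star}^{\beta_n}(b-\beta^\star)\,w(b,D_n)\,db .$$
By exchangeability, $w(b,D_n)$ may be replaced by $F_{P_n}(b)$. ∎

**Lemma 6.** *Let $\lambda>0$ and $\delta>0$. Let $\mathcal C\subset\mathcal P$ satisfy $\inf_{\mathcal C}M>0$ and $\tau(t):=\sup_{\mathcal C}\mathbb E[D^2;D>t]\to0$. There are $N$ and $n_0$ such that the following hold for all $P\in\mathcal C$ and $n\ge n_0$, with $e_n=4\exp(-n^{1/4}/N)$.*

*(a) If $\Lambda\le\lambda-\delta$, then $\Pr(H_n^c)\le e_n$.*

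*(b) If $\Lambda\ge\lambda+\delta$, then $\Pr(H_n)\le e_n$.*

*(c) If $\tau(t)=O(t^{-a})$ for some $a>0$, then $\Pr(H_n)\le e_n$ whenever $\Lambda\ge\lambda-n^{-1/2}$.*

*Proof.* Let $t=\lambda n^{1/8}$. The variables $x(P_n^\flat)$ and $z(P_n^\flat)$ are averages of i.i.d. terms with ranges at most $3t^2$ and $t$. Their means are at most $3\tau(t)$ and $\tau(t)/t$ in absolute value. Apply Hoeffding's inequality with deviation $n^{-1/8}$, and then Lemma 3(c). With probability at least $1-e_n$,
$$|\Lambda(P_n^\flat)-\Lambda|\le N\big(n^{-1/8}+\tau(t)\big).$$
The right side tends to $0$, and in case (c) it is $o(1/\ln n)$. Comparing with (12) proves all three claims. ∎

The hypotheses on $\mathcal C$ hold for every $\mathcal N_\varepsilon(P)$, and for $\mathcal P_p$ when $p>2$. A uniform bound on a moment of order $p>2$ gives $\tau(t)=O(t^{2-p})$.

## Appendix B: Proof of Lemma 1

The process $Z^{(n)}_t=X_{S_n+t}-X_{S_n}$ is a Wiener process, independent of $D_n$ and of the past at $S_n$. For a Wiener process $Z$ and a stopping time $L$ of finite mean,
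$$\mathbb EZ_L^2=\mathbb EL,\qquad \mathbb EZ_L^4=6\,\mathbb E\int_0^LZ_t^2\,dt .$$
The first identity is Wald's. The second holds for $L\wedge t$ by Itô's formula. It passes to the limit by Fatou's lemma and by Jensen's inequality applied to $Z_{L\wedge t}=\mathbb E[Z_L\mid\mathcal F_{L\wedge t}]$.

With $A_0=0$, the error accumulated in frame $n$ is
$$\int_0^{L_n}(Z_t^{(n)})^2dt+A_{n-1}^2D_n+2A_{n-1}\int_0^{D_n}Z^{(n)}_t\,dt.\tag{18}$$
Its mean is $\mathbb EA_n^4/6+\overline D\,\mathbb EL_{n-1}$. Summing and using (6),
$$\mathrm{Reg}_k=\sum_{n\le k}\Big(\tfrac16\mathbb E(A_n^2-\beta^\star)^2-\tfrac16\beta^{\star2}+\nu^\star\mathbb EL_n\Big)-\overline D\,\mathbb EL_k .$$
Since $\beta^{\star2}/6=\Phi(\beta^\star)/6+\nu^\star\lambda$, this is (8).

Given the history at $R_n$, the mean of $A_n^2$ is at least $Y_n$. On $\{Y_n>\beta^\star\}$, Jensen's inequality shows that the conditional mean of $(A_n^2-\beta^\star)^2$ is at least $(Y_n-\beta^\star)^2$. Because $\mathbb E(Y_n-\beta^\star)_+^2=\Phi(\beta^\star)$, this proves (9).

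Finally, $v^2/6-\overline Dv\ge-\frac32\overline D^2$ for all real $v$. Taking $v=A_k^2-\beta^\star$ and using Lemma 2(b),
$$r_k-\overline D\,\mathbb EL_k\ge-\tfrac32\overline D^2-\overline D\beta^\star-\tfrac16\beta^{\star2}\ge-4\beta^{\star2}.$$
This proves (10). ∎

## Appendix C: Proof of Theorem 1

Feasibility follows from (14). The strong law gives $V_n\to0$ almost surely, since the maximum of $n$ i.i.d. integrable variables is $o(n)$. If $P$ is slack, then $H_n$ occurs only finitely often, by Lemma 6(b) and the Borel–Cantelli lemma. Lemma 5(b) now gives $\beta_n\to\beta^\star$. Lemma 5 also gives
$$\sup_n\mathbb EL_n\le\sup_n\mathbb E\beta_n+\overline D<\infty .$$

By the strong Markov property, we may construct $X$ by concatenating independent Wiener processes $Z^{(n)}$, each run for time $L_n$. Suppose a fixed level $b$ is used. Then the frame lengths and the first two terms of (18) form, for $n\ge2$, stationary 1-dependent integrable sequences. They are nondecreasing in $b$, and their means are continuous in $b$. We sandwich $\beta_n$ between fixed levels on either side of $\beta^\star$ and apply the strong law. The averages of these three sequences then converge to their means at level $\beta^\star$.

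The third term of (18) is a martingale difference. It is bounded in $L^{4/3}$, because $\mathbb E|\int_0^DZ_t\,dt|^{4/3}$ is a constant multiple of $M$. Its average therefore tends to $0$ almost surely, by the martingale strong law.

Thus $S_{k+1}/k\to l(\beta^\star)$, and the average MSE tends to $\mathsf{mse}_{\rm opt}$. It also follows that $i(T)/T\to1/l(\beta^\star)\le f_{\max}$. The count $i(T)$ is at most the renewal count of the delays, whose ratio to $T\ge1$ is bounded in $L^2$. Hence the expectations converge too. ∎

## Appendix D: Proof of Theorem 2

Lemma 5(d) gives $r_n\le\mathbb E(\beta_n-\beta^\star)^2/6$. Lemma 5(c) gives $s_n\le\frac34\mathbb EV_n^2$, because $g(v-g)\le v^2/4$. For slack $P$ we have $\beta^{\star2}\le3M$. So Lemma 5(a) and (b) yield
$$r_n+s_n\le N\kappa_n/M+NM\,\mathbf 1\{P\text{ slack}\}\Pr(H_n).\tag{19}$$
Summing in (8) proves (16).

For the last term of (16), use Lemma 6(b) at or near a slack $P$. Near a binding $P$ the indicator vanishes. When $P$ has a moment of order above two, use Lemma 6(c). ∎

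## Appendix E: Proof of Theorem 3

Let $\mathcal N=\mathcal N_\varepsilon(P)$ with $\varepsilon\le\ln2$. If $P$ is not critical, take $\varepsilon$ so small that $\Lambda$ is bounded away from $\lambda$ on $\mathcal N$.

**Claim 1.** *Let $Q_n\in\mathcal N$ and $\delta_n=\Lambda(Q_n)-\lambda$, where $n\to\infty$ along any subsequence. Under the delay law $Q_n$,*
$$n(r_n+s_n)=o(1)+\begin{cases}C_u(Q_n)&\text{if }\sqrt n\,\delta_n\to+\infty,\\ C_c(Q_n)&\text{if }\sqrt n\,\delta_n\to-\infty,\\ \frac12\big(C_u(Q_n)+C_c(Q_n)\big)&\text{if }\sqrt n\,\delta_n\to0.\end{cases}$$

In Steps 1–3, all population quantities refer to $Q_n$. We use a standard fact about rows of $n$ i.i.d. variables whose squares are uniformly integrable over all rows. Their centered sums, divided by $\sqrt n$, have uniformly integrable squares and satisfy Lindeberg's condition. Moreover, their largest square has mean $o(n)$. These statements follow by truncation.

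Since $Q_n\le2P$, this fact applies to $\ell(b,D)$ for bounded $b$. It also applies to $\phi(b,D)$ when $P$ has a finite fourth moment.

**Step 1: Linearization.** Each $F_Q$ is concave with values in $[0,1]$, so its slope at $b$ is at most $1/b$. Hence
$$F_{P_n}(b)=F(\beta^\star)+o_p(1)$$
uniformly over any shrinking interval around $\beta^\star$. By Lemma 5(d), whenever $n(\beta_n-\beta^\star)^2$ is uniformly integrable,
$$nr_n=\tfrac16F(\beta^\star)\,n\,\mathbb E(\beta_n-\beta^\star)^2+o(1).\tag{20}$$

In the second and third cases of the claim, $l(\beta^\star)-\lambda=(\delta_n)_+=o(n^{-1/2})$. Uniformly for $|b-\beta^\star|\le n^{-1/4}$, we then have
$$l_{P_n}(b)-\lambda=y_n+(b-\beta^\star)\big(F(\beta^\star)+o_p(1)\big)+o(n^{-1/2}).$$
Since $F(\beta^\star)\ge1/9$ and $y_n=O_p(n^{-1/2})$, this gives
$$c_n-\beta^\star=-y_n/F(\beta^\star)+o_p(n^{-1/2}).\tag{21}$$

Now suppose that $P$ has a finite fourth moment. Then $x_n$ differs from the centered sample mean of $\phi(\beta_u,D_i)$ by $\max_i\phi(\beta_u,D_i)/n$, which is $o(n^{-1/2})$ in $L^2$. Therefore $nV_n^2$ is uniformly integrable.

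Also $l_{P_n^-}(b)=\Lambda+o_p(1)$ uniformly for $b$ between $\beta_u$ and $u_n$. By Lemma 3(a), $u_n-\beta_u=x_n/(2\Lambda)+o_p(n^{-1/2})$. In the first and third cases, Lemma 2(d) gives $\beta^\star-\beta_u=o(n^{-1/2})$. In those cases we obtain
$$u_n-\beta^\star=\frac{x_n}{2l(\beta^\star)}+o_p(n^{-1/2}),\qquad n\,\mathbb Ex_n^2=\operatorname{Var}\phi(\beta^\star,D)+o(1).\tag{22}$$

**Step 2: $P$ is binding.** Here $\delta_n\le-\delta$ for a fixed $\delta>0$, and $\Pr(H_n^c)\le e_n$ by Lemma 6(a).

We have $c_n\le\lambda$ and $u_n^2\le\beta_u^2+|x_n|$. Also $\mathbb Ex_n^2\le54\kappa_n\le108M^2$. So $(\beta_n-\beta^\star)^2$ and $l_{P_n}(\beta_n)$ are bounded in $L^2$. By the Cauchy–Schwarz inequality, replacing $\beta_n$ by $c_n$ changes $r_n+s_n$ by $O(\sqrt{e_n})=o(1/n)$.

Lemma 3(b) gives $|c_n-\beta^\star|\le18|y_n|$, so $n(c_n-\beta^\star)^2$ is uniformly integrable. Equations (20) and (21) then give $nr_n=C_c(Q_n)+o(1)$.

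Let $m_n$ be the sample mean of the delays. Then $l_{P_n}(c_n)-\lambda=(m_n-\lambda)_+$ and $\lambda-\overline D\ge\delta$. By uniform integrability,
$$n\,\mathbb E(m_n-\lambda)_+\le\delta^{-1}\,\mathbb E\big[n(m_n-\overline D)^2;\ |m_n-\overline D|>\delta\big]\to0 .$$
Hence $ns_n\to0$.

**Step 3: $P$ is not binding.** Now $P$ has a finite fourth moment. Lemmas 5(b) and 6(c) show that $n(\beta_n-\beta^\star)^2$ is uniformly integrable, so (20) applies.

Put $g_n=(-\delta_n)_+$. Lemma 5(c) gives
$$ns_n\le\min\Big\{3ng_n\,\mathbb EV_n,\ \tfrac34\,\mathbb E[nV_n^2;\,V_n>g_n]\Big\}.$$
The first bound tends to $0$ if $\sqrt n\,g_n\to0$, and the second does if $\sqrt n\,g_n\to\infty$. It remains to evaluate (20) in each case.

- If $\sqrt n\,\delta_n\to+\infty$, then with probability tending to one, $H_n$ fails and $l_{P_n}(u_n)\ge\Lambda-V_n>\lambda$. On this event $\beta_n=u_n$, and (22) gives the constant $C_u$.
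- If $\sqrt n\,\delta_n\to-\infty$, then with probability tending to one, $l_{P_n}(u_n)\le\Lambda+V_n<\lambda$. On this event $\beta_n=c_n$, and (21) gives the constant $C_c$.
- If $\sqrt n\,\delta_n\to0$, then $\Pr(H_n)\to0$ by Lemma 6(c). Pass to any subsequence along which the relevant covariances converge. By (21), (22) and the central limit theorem, $\sqrt n(\beta_n-\beta^\star)$ converges in law to $\max\{\zeta,\zeta'\}$ for a centered Gaussian pair $(\zeta,\zeta')$. The maximum has the same law as minus the minimum, so $\mathbb E\max\{\zeta,\zeta'\}^2=\frac12(\mathbb E\zeta^2+\mathbb E\zeta'^2)$. This gives the average of $C_u$ and $C_c$.

Claim 1 follows.

**Step 4: Summation.** Taking $Q_n=P$ gives $n(r_n+s_n)\to C(P)$. Since $\mathbb EL_k$ is bounded, (8) proves the first assertion of the theorem.

Let $\overline C$ be the supremum over $\mathcal N$ of $C_u$, $C_c$ or $\max\{C_u,C_c\}$, according as $P$ is slack, binding or critical. Fix $\alpha>0$. There is $K$ such that $n(r_n+s_n)\le\overline C+\alpha$ for all $Q\in\mathcal N$ and all $n\ge K$ with
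$$\sqrt n\,|\Lambda(Q)-\lambda|\notin[1/K,K].$$
Otherwise, letting $K\to\infty$ would produce a sequence contradicting Claim 1.

The excluded frames contribute an amount that is bounded uniformly in $Q$. If $P$ is not critical, their number is bounded, and (19) bounds each contribution. If $P$ is critical, then (19) and Lemmas 4(b) and 6(c) give $r_n+s_n\le N/n$. The sum of $1/n$ over the excluded frames is at most $2+5\ln K$.

Thus $\sup_{\mathcal N}\mathrm{Reg}_k\le(\overline C+\alpha)\ln k+O(1)$. Let $\alpha\to0$ and then $\varepsilon\to0$, using the continuity of $C_u$ and $C_c$. ∎

## Appendix F: Proof of Theorem 4

By (10), it suffices to bound $\sum_{n<k}r_n$ from below.

### 1) A Bayesian bound for one frame

Represent $D\sim P$ as a function on a probability space $(\Omega,\mu)$. Take finitely many mean-zero functions $h_j$ with $\sum_j|h_j|\le\eta\le1/2$. For $\theta_j\in[-1,1]$, let $Q_\theta$ be the law of $D$ under $(1+\sum_j\theta_jh_j)\mu$. Then $Q_\theta\in\mathcal N_{2\eta}(P)$.

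Assume that the $Q_\theta$ are all slack or all binding. The implicit function theorem gives
$$\frac{\partial\beta^\star}{\partial\theta_j}=\frac{\int h_j\,\phi(\beta^\star,D)\,d\mu}{2\Lambda(Q_\theta)}\quad\text{(slack)},\qquad \frac{\partial\beta^\star}{\partial\theta_j}=-\frac{\int h_j\,\ell(\beta^\star,D)\,d\mu}{F_{Q_\theta}(\beta^\star)}\quad\text{(binding)}.\tag{23}$$

Give the $\theta_j$ independent priors with density $\frac{15}{16}(1-\theta_j^2)^2$, whose Fisher information is $10$. Let $\overline r_n$ be the prior average of $r_n$, and let $b_0=\min_\theta\beta^\star(Q_\theta)$. Lemma 2(b) and (c) give $F_P(b_0)\ge1/9$.

**Lemma 7.** *For every policy, every $n$ and every vector $v\ne0$,*
$$\overline r_n\ge\frac{(1-\eta)^2F_P(b_0)}6\cdot\frac{\big(\mathbb E[v\cdot\nabla\beta^\star(Q_\theta)]\big)^2}{n\int(\sum_jv_jh_j)^2d\mu+10|v|^2}.$$

*Proof.* Let $\mathbb E'$ denote expectation when $D_1,\dots,D_{n-1}$ have law $Q_\theta$ and $D_n$ has law $P$. Since $Q_\theta\ge(1-\eta)P$, inequality (9) gives
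$$6r_n\ge(1-\eta)\,\mathbb E'[(A_n^2-\beta^\star)^2;\,Y_n\le b_0].$$
Under $\mathbb E'$, the event $\{Y_n\le b_0\}$ has probability $F_P(b_0)$ and is independent of $D_1,\dots,D_{n-1}$. The function
$$\hat\beta=\mathbb E'[A_n^2\mid D_1,\dots,D_{n-1},\ Y_n\le b_0]$$
does not depend on $\theta$, because neither the policy nor the law of $X$ does. By Jensen's inequality,
$$6\overline r_n\ge(1-\eta)F_P(b_0)\,\mathbb E(\hat\beta-\beta^\star)^2 .$$

We now follow the van Trees argument [16]. Regard $\hat\beta$ as a function of the $n-1$ underlying points of $\Omega$. Let $\sigma$ be the derivative, in the direction $v$, of the logarithm of the joint density of $\theta$ and these points. The prior vanishes at the boundary, so integration by parts gives $\mathbb E[(\hat\beta-\beta^\star)\sigma]=\mathbb E[v\cdot\nabla\beta^\star]$. Also
$$\mathbb E\sigma^2\le\frac{n-1}{1-\eta}\int\Big(\sum_jv_jh_j\Big)^2d\mu+10|v|^2 .$$
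The Cauchy–Schwarz inequality completes the proof. ∎

### 2) Proof of (a) when $C^+(P)<\infty$

If $P$ is a point mass, then $C^+(P)=0$ and (10) suffices. Assume that it is not.

Suppose first that $P$ is not critical. Put
$$\psi=\frac{\phi(\beta^\star,D)}{2\Lambda}\quad\text{(slack)},\qquad \psi=-\frac{\ell(\beta^\star,D)}{F(\beta^\star)}\quad\text{(binding)}.$$
Then $C(P)=F(\beta^\star)\operatorname{Var}\psi/6$.

Take a nonzero mean-zero function $h$ of $D$ with $|h|\le1$. Apply Lemma 7 with the single function $\eta h$, where $\eta$ is small. As $\eta\to0$, we have $b_0\to\beta^\star(P)$, and (23) equals $\eta(\mathbb E[h\psi]+o(1))$ uniformly in $\theta$. Sum over $n<k$, let $k\to\infty$, and then let $\eta\to0$. This gives
$$\liminf_{k\to\infty}\ \inf_\pi\sup_{Q\in\mathcal N_\varepsilon(P)}\frac{\sum_{n<k}r_n}{\ln k}\ge\frac{F(\beta^\star)}6\cdot\frac{(\mathbb E[h\psi])^2}{\mathbb E[h^2]}.$$
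Choose $h$ proportional to centered truncations of $\psi$. The last ratio then approaches $\operatorname{Var}\psi$.

Now suppose that $P$ is critical. Let $h$ be a bounded, strictly increasing, mean-zero function of $D$, and put $Q_t=(1+th)P$ for small $|t|$. Both $\phi$ and $\ell$ are strictly increasing in $d$, so they have positive covariance with $h$. Thus $\Phi$, $l$, $\beta_u$ and $\Lambda$ all increase when $t>0$ and decrease when $t<0$. So $Q_t$ is slack for $t>0$ and binding for $t<0$.

For small $|t|$ we have $\mathcal N_{\varepsilon/2}(Q_t)\subset\mathcal N_\varepsilon(P)$. Apply the noncritical case to $Q_t$ and let $t\to0$ from each side. This gives the bound $\max\{C_u(P),C_c(P)\}$.

### 3) Proof of (b)

Here $\mathbb E[D^4]=\infty$ and $P$ is not binding. If $P$ is critical, replace it by a nearby slack $Q_t$ and use Lemma 4(c). So assume that $P$ is slack. Choose $\eta\le\min\{\varepsilon,1\}/2$ so that every element of $\mathcal N_{2\eta}(P)$ is slack. Let $b_1$ bound $\Lambda$, and hence $\beta^\star$, on that set.

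**Step 1: A prior on all scales.** Take $\Omega=(0,1)$ with Lebesgue measure and $D=q(u)$. Since $q(u)\to\infty$ as $u\to0$, Lemma 2(a) provides $j_0\ge1$ such that
$$\phi(b,q(u))-\phi(b,q(1/2))\ge q(u)^2\qquad\text{for }u\le2^{-j_0},\ b\le b_1.$$

For large $k$, let $J=\lfloor\log_2k\rfloor$. Put $I_j=(2^{-j-1},2^{-j}]$ for $0\le j<J$, put $I_J=(0,2^{-J}]$, and let $a_j=\int_{I_j}q^2$. For $j_0\le j\le J$, define
$$h_j=\eta\big(\mathbf 1_{I_j}-2|I_j|\,\mathbf 1_{(1/2,1)}\big).$$
These functions have mean zero, and $\sum_j|h_j|\le\eta$. By (23), $\partial_j\beta^\star\ge\eta a_j/(2b_1)$. The Cauchy–Schwarz inequality gives
$$\int\Big(\sum_jv_jh_j\Big)^2du\le2\eta^2\sum_jv_j^2|I_j| .$$

Apply Lemma 7 with $v_j=a_j/(n|I_j|+1)$. It yields
$$\overline r_n\ge c\sum_{j=j_0}^J\frac{a_j^2}{n|I_j|+1}.$$
For $1\le j\le J$,
$$\sum_{n<k}\frac1{n|I_j|+1}\ge2^j\ln\frac{k+2^j}{1+2^j}\ge\frac{2^j(J-j+1)}4 .$$
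Therefore
$$\sum_{n<k}\overline r_n\ge cW,\qquad W:=\sum_{j=j_0}^J2^j(J-j+1)\,a_j^2.\tag{24}$$

**Step 2: Comparison with $\Gamma_k$.** Let $T_j=\int_0^{2^{-j}}q^2=\sum_{m=j}^Ja_m$. Monotonicity gives $q(2^{-j-1})^2\le2^{j+1}T_j$, so
$$\int_{2^{-j-1}}^{2^{-j}}q^4\le2^{j+1}T_j^2 .$$
For $2^i\le n<2^{i+1}$ with $i\le J$, it follows that $\kappa_n\le3\cdot2^{-i}\sum_{j\le i}2^jT_j^2$. Summing over $n$,
$$\sum_{n\le k}\kappa_n\le3\sum_{j=0}^J(J-j+1)\,2^jT_j^2 .$$

By the Cauchy–Schwarz inequality, $T_j^2\le4\sum_{m\ge j}2^{(m-j)/2}a_m^2$. For $j\le m\le J$ we have $J-j+1\le(J-m+1)(m-j+1)$. Also $\sum_{r\ge0}(r+1)2^{-r/2}<12$. Exchanging the order of summation gives
$$\sum_{n\le k}\kappa_n\le144\sum_{m=0}^J2^m(J-m+1)\,a_m^2=144\,W+O(\ln k).$$

By Lemma 4(a), the left side divided by $\ln k$ tends to infinity. Hence $W\ge c\,\Gamma_k$ for large $k$, and (24) proves (b). This also proves (a) when $C^+(P)=\infty$.

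### 4) Proof of (c)

Fix a policy. Whether $\mathbb E[S_{k+1}]$ is finite does not change within a neighborhood, so we may restrict attention to the open set of $Q$ where it is finite for all $k$. For rational $\alpha$ and an integer $m$, let $E_{\alpha,m}$ be the set of noncritical $Q$ in this open set such that $C(Q)>\alpha$ and
$$\sum_{n<k}r_n(Q)\le\alpha\ln k\quad\text{for all }k\ge m.$$
By (10), these countably many sets cover the set described in (c).

Each $r_n$ is continuous in $Q$ with values in $[0,\infty]$, because it involves only $n$ delays and $\beta^\star$ is continuous. Suppose that $E_{\alpha,m}$ were dense in an open set. Then the displayed inequalities would hold throughout some $\mathcal N_\varepsilon(Q_0)$ with $Q_0\in E_{\alpha,m}$. This contradicts the lower bound on $\sum_{n<k}r_n$ proved above. So each $E_{\alpha,m}$ is nowhere dense. ∎

## Appendix G: Proofs of the Corollaries

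**Corollary 1.** The lower bounds follow from Theorem 4. For the upper bounds, use Theorem 3 when $C^+(P)<\infty$. Otherwise use Theorem 2 for $\pi_{\rm plain}$, together with Lemma 4(c). Both policies are feasible by Theorem 1. ∎

**Corollary 2.** For the upper bound, combine (16) with Lemma 4(b), using the fourth moment when $p>4$. The last term of (16) is uniformly bounded when $p>2$, by Lemma 6(c). When $p=2$, it is trivially $O(k)$.

For the lower bound, assume $\lambda\le D_{\rm lb}$. Since $\Lambda>\overline D$, every element of $\mathcal P_p$ is slack. If $p\ge4$, apply Theorem 4(a) to a two-point distribution supported in $(D_{\rm lb},B^{1/p})$. Its neighborhoods lie in $\mathcal P_p$, and its constant $C_u$ is positive.

Let $2\le p<4$, let $k$ be large, and define $t$ by $t^p=k(B-D_{\rm lb}^p)/2$. Let $P$ put mass $1/k$ at $t$ and the remaining mass at $D_{\rm lb}$. Take the single function
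$$h=\tfrac12\Big(\mathbf 1\{D=t\}-\tfrac1{k-1}\mathbf 1\{D=D_{\rm lb}\}\Big).$$
Every $Q_\theta$ lies in $\mathcal P_p$, where $\beta^\star$ and $\Lambda$ are uniformly bounded. By (23) and Lemma 2(a), $\partial_\theta\beta^\star\ge c\,t^2/k$. Also $\mathbb E[h^2]=1/(4(k-1))$.

Lemma 7 now gives $\overline r_n\ge c\,t^4/k^2$ for every $n<k$. Summing and applying (10), we obtain $\mathcal R_k(\mathcal P_p)\ge c\,k^{4/p-1}-O(1)$. ∎
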